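\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}[1]{\langle #1\rangle}

\begin{document}

\title[$(q,t)$-characters as quantum cluster variables, one box at a time]
{$(q,t)$-characters of Kirillov-Reshetikhin modules of type $A_r$ as quantum
cluster variables, one box at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turmunkh proved that Nakajima's deformed $T$-system of type $A_r$ is a mutation
relation in a quantum cluster algebra. The hard step is to show that the
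$(q,t)$-characters in the fundamental cluster commute up to powers of $t$. We give
a short elementary proof of the full theorem. It rests on one identity: a
$t$-commutator with the character of the vector representation adds a box to a
Young diagram. The identity is proved by exchanging a single pair of entries.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g=\mathfrak{sl}_{r+1}$ and $I=\{1,\dots,r\}$, and fix
$q\in\mathbb C^*$ that is not a root of unity. For $i\in I$, $k\ge1$ and $j\in\Z$,
the Kirillov-Reshetikhin module (KR-module) $W^{(i)}_{k,j}$ is the simple
$U_q(\widehat{\mathfrak g})$-module with highest monomial
\[
\Y^{(i)}_{k,j}=Y_{i,j}Y_{i,j+2}\cdots Y_{i,j+2k-2}.
\]
Write $\chi^{(i)}_{k,j}$ for its $(q,t)$-character and put
$T^{(i)}_{k,l}=\chi^{(i)}_{k,l-k}$. If $k=0$ or $i\notin I$, the character and its
highest monomial are taken to be $1$. At $t=1$ these characters solve the
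$T$-system
\[
T^{(i)}_{k,l-1}T^{(i)}_{k,l+1}
=T^{(i)}_{k-1,l}T^{(i)}_{k+1,l}+T^{(i-1)}_{k,l}T^{(i+1)}_{k,l},
\]
whose equations are exchange relations of a cluster algebra \cite{DK}. Nakajima
\cite{NakKR} showed that for general $t$ they solve a deformed $T$-system. Its
product $*$ is twisted by an integer-valued skew-symmetric pairing $\epsilon$ of
monomials, which we recall in Section~\ref{sec:defs}.

Turmunkh \cite{Tur} studied the following seed. Let $(n)_2\in\{0,1\}$ be the
residue of $n$ modulo $2$. The vertices are the pairs $(i,k)\in I\times\Z_{\ge1}$
(the boundary $k=0$ carries only the constant $1$), and the \emph{fundamental
cluster} is
\[
\mathcal C=\bigl\{\,T^{(i)}_{k,(i+k+1)_2}\ \big|\ i\in I,\ k\ge1\,\bigr\}.
\]
The nonzero entries of the exchange matrix $B$ are
\[
B_{(i,k\pm1),(i,k)}=(-1)^{i+k+1},\qquad B_{(i\pm1,k),(i,k)}=(-1)^{i+k},
\]
whenever the row index is a vertex. Define the integers
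\[
\Lambda_{i,k,l}^{i',k',l'}
=2\epsilon\bigl(\Y^{(i)}_{k,l-k},\Y^{(i')}_{k',l'-k'}\bigr),
\]
and let $\Lambda$ be the matrix they form on $\mathcal C$. The main theorem of
\cite{Tur} is the following.

\begin{thm}\label{thm:main}
(I). Any two members of $\mathcal C$ satisfy
\begin{equation}\label{eq:comm}
T^{(i)}_{k,l}*T^{(i')}_{k',l'}
=t^{\Lambda_{i,k,l}^{i',k',l'}}\,T^{(i')}_{k',l'}*T^{(i)}_{k,l}.
\end{equation}

(II). The pair $(B,\Lambda)$ is compatible. In fact $\Lambda B=2\,\mathrm{Id}$.

(III). For all $i\in I$, $k\ge1$ and $l\in\Z$,
\begin{align*}
T^{(i)}_{k,l-1}*T^{(i)}_{k,l+1}
={}&t^{\frac12\left(\Lambda_{i,k,l-1}^{i,k-1,l}+\Lambda_{i,k,l-1}^{i,k+1,l}
-\Lambda_{i,k-1,l}^{i,k+1,l}\right)}\,T^{(i)}_{k-1,l}*T^{(i)}_{k+1,l}\\
&+t^{\frac12\left(\Lambda_{i,k,l-1}^{i-1,k,l}+\Lambda_{i,k,l-1}^{i+1,k,l}
-\Lambda_{i-1,k,l}^{i+1,k,l}\right)}\,T^{(i-1)}_{k,l}*T^{(i+1)}_{k,l}.
\end{align*}
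Thus $(B,\mathcal C,\Lambda)$ is a quantum seed in the sense of \cite{BZ}, with the
deformed $T$-system as its mutation relation.
\end{thm}

Nearly all of the difficulty lies in Condition I. In \cite{Tur} it is proved by
exchanging sequences of strips between two rectangular tableaux, followed by a long
case analysis of the pairs that admit no exchange. Later work reaches such
commutation relations through general theory. Bittmann \cite{Bit} and
Fujita-Hernandez-Oh-Oya \cite{FHOO} put quantum cluster structures on quantum
Grothendieck rings by means of truncated characters. Jang-Lee-Oh \cite{JLO} obtain
a commutation criterion, and a bipartite seed of KR-polynomials, from truncation,
the quantum $T$-system and special sequences of mutations. One can also combine the
simplicity of tensor products of nested KR-modules \cite{KKOP,KKN} with positivity
in the quantum Grothendieck ring. In type $A$, Li's isomorphism with a quotient of
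a twisted quantum Grassmannian \cite{Li} gives access to the commutation rule for
quantum minors \cite{Scott}.

Our proof needs none of this theory, and it never compares two large tableaux. We
show that a $t$-commutator of a tableaux sum with a \emph{one-box} sum of content
$c$ adds a box of content $c$ to the diagram, and vanishes if there is no place for
one. A rectangle has no place for a box of any content that it already contains. So
it $t$-commutes with those one-box sums, and hence with every tableaux sum built
from them. Condition I follows because the sets of contents of the rectangles in
$\mathcal C$ are nested. We quote two published results, both of which are also
inputs of \cite{Tur}: the tableaux formula for the characters, and Nakajima's
deformed $T$-system. The latter is used only for Condition III.

Several ideas are borrowed. Reading the twist from the entries of tableaux is due
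to Nakajima \cite{NakAD}. Cancelling terms by exchanging boxes is the strategy of
\cite{Tur}, and the local form used here is in the spirit of Bender-Knuth
\cite{BK}. The box-adding identity is modelled on the familiar action of Chevalley
generators on quantum flag minors (see \cite{GLS} for these minors, and \cite{FM}
for the matrix picture at $t=1$). The calculation in Section~\ref{sec:II-III} is of
the same kind as those behind the compatible pairs in \cite{Bit,FHOO}. What we add
is a direct proof of the identity for tableaux sums, and the reduction of
Condition I to it.

Section~\ref{sec:defs} fixes notation and states the two quoted results.
Section~\ref{sec:I} proves Condition I, and Section~\ref{sec:II-III} proves
Conditions II and III. Section~\ref{sec:k} recovers the obstruction to mutating in
the $k$-direction, and Section~\ref{sec:end} comments on the scope of the method.

\section{Definitions}\label{sec:defs}

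Throughout, $\ind{P}$ is $1$ if the statement $P$ holds and $0$ otherwise.

\subsection{$(q,t)$-characters and the deformed $T$-system}

Let $\mathcal M$ be the group of Laurent monomials
$m=\prod Y_{i,j}^{u_{i,j}(m)}$, where $i\in I$ and $j\in\Z$. We set $Y_{i,j}=1$ for
$i\notin I$, and
\[
A_{i,j}=Y_{i,j-1}Y_{i,j+1}Y_{i-1,j}^{-1}Y_{i+1,j}^{-1}\qquad(i\in I).
\]
The recursion
\begin{equation}\label{eq:utilde}
u_{i,j}(m)=\tilde u_{i,j-1}(m)+\tilde u_{i,j+1}(m)
-\tilde u_{i-1,j}(m)-\tilde u_{i+1,j}(m)\qquad(i\in I)
\end{equation}
has a unique solution with $\tilde u_{i,j}(m)=0$ for $j\ll0$ and for $i\notin I$.
This solution is integral and additive in $m$. Following \cite[\S2]{NakKR}, define
\[
\epsilon(m,m')=\sum_{i,j}\bigl(u_{i,j+1}(m')\,\tilde u_{i,j}(m)
-u_{i,j+1}(m)\,\tilde u_{i,j}(m')\bigr),
\qquad m*m'=t^{\epsilon(m,m')}mm'.
\]
The pairing $\epsilon$ is skew-symmetric and additive in each argument. Hence $*$
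is an associative product on the free $\Z[t^{\pm1}]$-module with basis
$\mathcal M$. It is the product used in \cite{Tur}, where the exponent is written
as a term $\gamma$ plus the pairing of the highest monomials; the equality of the
two expressions is recorded in \cite[\S2]{NakKR}. We say that $X$ and $X'$
\emph{$t$-commute with exponent $n$} if $X*X'=t^nX'*X$.

The next lemma is the only further property of $\epsilon$ that we need.

\begin{lemma}\label{lem:A}
For every $m\in\mathcal M$ we have
$\epsilon(A_{i,j},m)=u_{i,j+1}(m)-u_{i,j-1}(m)$.
\end{lemma}

\begin{proof}
By \eqref{eq:utilde},
$\tilde u_{i',j'}(A_{i,j})=\ind{(i',j')=(i,j)}$. So the first half of the sum
defining $\epsilon(A_{i,j},m)$ is $u_{i,j+1}(m)$. The half that is subtracted is
\[
\tilde u_{i,j-2}(m)+\tilde u_{i,j}(m)-\tilde u_{i-1,j-1}(m)-\tilde u_{i+1,j-1}(m)
=u_{i,j-1}(m).\qedhere
\]
\end{proof}

The value of $\tilde u(A_{i,j})$ also shows that the $A_{i,j}$ are multiplicatively
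independent.

For characters $\chi,\chi'$ with highest monomials $\Y,\Y'$, put
$\chi*_\gamma\chi'=t^{-\epsilon(\Y,\Y')}\chi*\chi'$.

\begin{thm}[Nakajima \cite{NakKR}]\label{thm:T}
For $i\in I$, $k\ge1$ and $j\in\Z$,
\[
\chi^{(i)}_{k,j}*_\gamma\chi^{(i)}_{k,j+2}
=\chi^{(i)}_{k+1,j}*_\gamma\chi^{(i)}_{k-1,j+2}
+t^{-1}\chi^{(i-1)}_{k,j+1}*_\gamma\chi^{(i+1)}_{k,j+1}.
\]
\end{thm}

\subsection{Tableaux-sum notation}

For $1\le a\le r+1$ and $c\in\Z$, let
\begin{equation}\label{eq:x}
x_{a,c}=Y_{a,2c+a-1}Y_{a-1,2c+a}^{-1},\qquad\text{so that}\qquad
x_{a+1,c}=x_{a,c}A_{a,2c+a}^{-1}\quad(a\le r).
\end{equation}

\begin{defn}
A \emph{diagram} is a Young diagram $\lambda\subset\Z_{\ge1}^2$, possibly empty and
drawn in the English convention, together with an integer $c_0$ called its
\emph{corner content}. The cell $z$ in row $p$ and column $p'$ has \emph{content}
$c(z)=c_0+p'-p$. A \emph{tableau} of shape $\lambda$ is a map
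$\tau:\lambda\to\{1,\dots,r+1\}$ that increases weakly along rows and strictly down
columns. We set
\[
m_\tau=\prod_{z\in\lambda}x_{\tau(z),c(z)},\qquad
S_\lambda=\sum_{\tau\text{ of shape }\lambda}m_\tau,\qquad
F_c=\sum_{a=1}^{r+1}x_{a,c}.
\]
The product defining $m_\tau$ is the commutative one.
\end{defn}

Thus $S_\emptyset=1$, and $F_c$ is the tableaux sum of a single box of content $c$.

\begin{thm}[Tableaux formula]\label{thm:tab}
Suppose that $i+j$ is odd. Then $\chi^{(i)}_{k,j}=S_R$, where $R$ is the rectangle
with $i$ rows, $k$ columns and corner content $(i+j-1)/2$.
\end{thm}

For $q$-characters this is the classical formula for evaluation modules; see
\cite{FM}. These modules are thin, so their $(q,t)$-characters equal their
$q$-characters \cite[Corollary~5.3]{HL}. The case of even $i+j$ is obtained by the
shift $Y_{i,j}\mapsto Y_{i,j+1}$, which preserves $\epsilon$ and sends
$\chi^{(i)}_{k,j}$ to $\chi^{(i)}_{k,j+1}$.

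The tableau of shape $R$ whose $p$th row is filled with $p$ has monomial
$\Y^{(i)}_{k,j}$. By \eqref{eq:x}, every other tableau gives $\Y^{(i)}_{k,j}$ times
a nonempty product of $A^{-1}$'s. This has the following consequence.

\begin{remark}\label{rmk:exp}
Let $\chi,\chi'$ be KR characters with highest monomials $\Y,\Y'$. The coefficient
of $\Y\Y'$ is $t^{\epsilon(\Y,\Y')}$ in $\chi*\chi'$ and $t^{-\epsilon(\Y,\Y')}$ in
$\chi'*\chi$. So if $\chi$ and $\chi'$ $t$-commute at all, the exponent is
$2\epsilon(\Y,\Y')$, and $\chi*_\gamma\chi'=\chi'*_\gamma\chi$.
\end{remark}

\section{Proof of Condition I}\label{sec:I}

A diagram $\lambda$ has at most one addable cell of a given content $c$. If there
is one, let $\lambda+c$ be the enlarged diagram, with the same corner content. If
there is none, put $S_{\lambda+c}=0$. This section is devoted to the following
identity.

\begin{thm}\label{thm:box}
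For every diagram $\lambda$ and every $c\in\Z$ there is an integer $\kappa$ such
that
\[
t^{\kappa}\,S_\lambda*F_c-t^{-\kappa}\,F_c*S_\lambda=(t-t^{-1})\,S_{\lambda+c}.
\]
\end{thm}

We first derive Condition I from it. The proof of the identity occupies
Sections~\ref{sec:twist} and~\ref{sec:exchange}.

\begin{cor}\label{cor:nested}
Let $R$ be a rectangle, and let $\lambda$ be a diagram all of whose contents occur
in $R$. Then $S_\lambda$ and $S_R$ $t$-commute.
\end{cor}

\begin{proof}
A nonempty rectangle has two addable cells, one at the end of the first row and one
at the foot of the first column. Neither of their contents occurs in $R$. By
Theorem~\ref{thm:box}, $F_c$ therefore $t$-commutes with $S_R$ for every content
$c$ of $R$.

Now build $\lambda$ one cell at a time, starting from $S_\emptyset=1$. Suppose that
$S_\mu$ and $F_c$ $t$-commute with $S_R$, with exponents $n$ and $n'$. Then both
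$S_\mu*F_c$ and $F_c*S_\mu$ do so with exponent $n+n'$. By Theorem~\ref{thm:box} so
does $(t-t^{-1})S_{\mu+c}$, and the factor $t-t^{-1}$ can be cancelled.
\end{proof}

\subsection{Fundamental cluster diagrams}

\begin{cor}\label{cor:I}
Relation \eqref{eq:comm} holds whenever
\[
i+k+l\equiv i'+k'+l'\pmod 2\qquad\text{and}\qquad
|l-l'|\le|(i+k)-(i'+k')|.
\]
In particular, Condition I holds.
\end{cor}

\begin{proof}
We may assume that neither character is the constant $1$ and, after a shift, that
$i+k+l$ is odd. Put $N=i+k-1$ and $N'=i'+k'-1$. By Theorem~\ref{thm:tab},
$T^{(i)}_{k,l}$ is the tableaux sum of a rectangle whose contents are the integers
$c$ with
\[
\frac{l-N}{2}\le c<\frac{l+N}{2}.
\]
The same holds for $T^{(i')}_{k',l'}$ with $l'$ and $N'$. Since
$|l-l'|\le|N-N'|$, one of the two intervals contains the other. So the characters
$t$-commute by Corollary~\ref{cor:nested}, and Remark~\ref{rmk:exp} gives the
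exponent.

For members of $\mathcal C$, the number $i+k+l$ is always odd, and $l\in\{0,1\}$ is
determined by $i+k$. So both hypotheses are satisfied.
\end{proof}

\subsection{Twisted multiplication of tableaux}\label{sec:twist}

\begin{lemma}\label{lem:two}
For all $1\le a,b\le r+1$ and $c,c'\in\Z$,
\[
\epsilon(x_{a,c},x_{b,c'})-\epsilon(x_{1,c},x_{1,c'})=
\begin{cases}
\sgn(a-b)&\text{if }c'=c,\\
-\ind{a>b}&\text{if }c'=c+1,\\
\ind{a<b}&\text{if }c'=c-1,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Both sides vanish when $a=b=1$, and both change sign when $(a,c)$ and $(b,c')$ are
swapped. So it is enough to compare their increments when $a$ is raised to $a+1$.
By \eqref{eq:x} and Lemma~\ref{lem:A}, the left side increases by
\begin{multline*}
u_{a,2c+a-1}(x_{b,c'})-u_{a,2c+a+1}(x_{b,c'})
=\ind{c'=c}\bigl(\ind{b=a}+\ind{b=a+1}\bigr)\\
-\ind{c'=c+1}\ind{b=a}-\ind{c'=c-1}\ind{b=a+1}.
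\end{multline*}
The right side increases by the same amount.
\end{proof}

Fix a diagram $\lambda$ and $c\in\Z$. Let $\tau$ be a tableau of shape $\lambda$,
and let $1\le a\le r+1$. Put $\tau(z)=\infty$ for
$z\in\Z_{\ge1}^2\setminus\lambda$.

\begin{defn}
A cell $z\in\Z_{\ge1}^2$ \emph{accepts} $a$ in $\tau$ if writing $a$ into $z$, in
place of its present entry, gives a tableau of shape $\lambda\cup\{z\}$. (For
$z\notin\lambda$ this requires $z$ to be addable.)
\end{defn}

\begin{lemma}\label{lem:local}
At most one cell $z$ of content $c$ accepts $a$ in $\tau$. Put
$H(a,\tau)=\sgn(a-\tau(z))$ if there is such a cell, and $H(a,\tau)=0$ if there is
none. Then
\[
\epsilon(x_{a,c},m_\tau)=\kappa+H(a,\tau),
\]
where the integer $\kappa$ depends only on $\lambda$ and $c$.
\end{lemma}

\begin{proof}
Add a row $0$ and a column $0$, filled with zeros. The extended $\tau$ increases
weakly along all rows and columns. Let $z_0,z_1,z_2,\dots$ be the cells of content
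$c$ from northwest to southeast, so that $z_0$ lies on the border. Let $d_n$ be the
entry of $z_n$, and let $e_n$ and $s_n$ be the entries directly east and south of
it. For $n\ge1$ the neighbourhood of $z_n$ is
\[
\begin{array}{ccc}
d_{n-1}&e_{n-1}&\\
s_{n-1}&d_n&e_n\\
&s_n&d_{n+1}
\end{array}
\]
We have $d_0=0$, the finite $d_n$ increase strictly, and $d_n=\infty$ for large
$n$. At least one of $e_0,s_0$ is $0$. Define
\[
\sigma_n=\sgn(a-d_n),\qquad\theta_n=\ind{a<s_n}-\ind{a>e_n}.
\]
The cell $z_n$ accepts $a$ exactly when $e_{n-1}<a\le e_n$ and
$s_{n-1}\le a<s_n$. That is,
\begin{equation}\label{eq:accept}
z_n\text{ accepts }a\iff\theta_{n-1}=-1\text{ and }\theta_n=1.
\end{equation}

Consider the sum
\[
\Sigma=\theta_0+(\sigma_1+\theta_1)+(\sigma_2+\theta_2)+\cdots.
\]
It is finite, because the $n$th bracket vanishes when $z_n\notin\lambda$. The
entries of $\tau$ of contents $c$, $c+1$ and $c-1$ are the finite nonzero $d_n$,
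$e_n$ and $s_n$, respectively. By Lemma~\ref{lem:two}, their contributions to
$\Sigma$ add up to
\[
\epsilon(x_{a,c},m_\tau)-\sum_{z\in\lambda}\epsilon(x_{1,c},x_{1,c(z)}).
\]
All other contributions to $\Sigma$ compare $a$ with $0$ or $\infty$, so they do
not depend on $a$ or $\tau$. Hence $\epsilon(x_{a,c},m_\tau)=\kappa+\Sigma$, with
$\kappa$ depending only on $\lambda$ and $c$.

It remains to evaluate $\Sigma$. For $p\ge1$ we have
$e_{p-1},s_{p-1}\le d_p\le e_p,s_p$, and so
\begin{equation}\label{eq:cancel}
d_p<a\ \Longrightarrow\ (\theta_{p-1},\sigma_p)=(-1,1),\qquad
d_p>a\ \Longrightarrow\ (\sigma_p,\theta_p)=(-1,1).
\end{equation}
These pairs cancel in $\Sigma$. There are two cases.

\emph{Case 1: $a=d_n$ for some $n\ge1$.} Then $z_n$ accepts $a$, and the terms that
survive are $\theta_{n-1}+\sigma_n+\theta_n=-1+0+1=0$. By \eqref{eq:accept} and
\eqref{eq:cancel}, no other $z_p$ accepts $a$. So $\Sigma=0=H(a,\tau)$.

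\emph{Case 2: $d_n<a<d_{n+1}$ for some $n\ge0$.} Then $\Sigma=\theta_n$. Moreover
$\theta_p=-1$ for $p<n$ and $\theta_p=1$ for $p>n$, so \eqref{eq:accept} gives the
following.
\begin{itemize}
\item If $\theta_n=1$, then $n\ge1$, since $e_0$ or $s_0$ is $0$. The only
accepting cell is $z_n$, and $a>d_n$.
\item If $\theta_n=-1$, the only accepting cell is $z_{n+1}$, and $a<d_{n+1}$.
\item If $\theta_n=0$, there is no accepting cell.
\end{itemize}
Each time $\Sigma=H(a,\tau)$.
\end{proof}

\subsection{Exchanging one box}\label{sec:exchange}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Take $\kappa$ from Lemma~\ref{lem:local}. Since $H$ takes only the values $0$ and
$\pm1$,
\begin{align*}
t^{\kappa}S_\lambda*F_c-t^{-\kappa}F_c*S_\lambda
&=\sum_{a,\tau}\bigl(t^{-H(a,\tau)}-t^{H(a,\tau)}\bigr)x_{a,c}m_\tau\\
&=-(t-t^{-1})\sum_{a,\tau}H(a,\tau)\,x_{a,c}m_\tau.
\end{align*}
Only pairs $(a,\tau)$ with an accepting cell $z$ of content $c$ contribute.

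Suppose that $z\in\lambda$. Exchange $a$ with the entry $\tau(z)$. This gives a
pair $(a',\tau')$ with the same monomial, and $z$ accepts $a'$ in $\tau'$. The
exchange is an involution and reverses the sign of $H$. So these pairs contribute
$0$ in total.

Suppose that $z\notin\lambda$. Then $z$ is the addable cell of content $c$, and
$H(a,\tau)=-1$. Writing $a$ into $z$ is a monomial-preserving bijection from these
pairs to the tableaux of shape $\lambda+c$. So they contribute
$(t-t^{-1})S_{\lambda+c}$.
\end{proof}

\begin{example}
Let $r=1$ and $c=0$, and let $\lambda$ be one row with contents $-1,0$. Thus
$F_0=\chi^{(1)}_{1,0}$ and $S_\lambda=\chi^{(1)}_{2,-2}$ are the first two members
of $\mathcal C$. Of the six pairs $(a,\tau)$, only two have $H\ne0$: the pair
$(1,\boxed{1}\boxed{2})$ with $H=-1$, and the pair $(2,\boxed{1}\boxed{1})$ with
$H=1$. The involution swaps them, and both have monomial $x_{1,-1}x_{1,0}x_{2,0}$.
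\end{example}

\section{Proof of Conditions II and III}\label{sec:II-III}

Given $i\in I$, $k\ge1$ and $l\in\Z$, put $j=l-k-1$. The highest monomials of the
two products on the right side of Condition III are
\[
P=\Y^{(i)}_{k-1,j+2}\Y^{(i)}_{k+1,j}=\Y^{(i)}_{k,j}\Y^{(i)}_{k,j+2},\qquad
Q=\Y^{(i-1)}_{k,j+1}\Y^{(i+1)}_{k,j+1}.
\]
Their ratio is $P/Q=A_{i,j+1}A_{i,j+3}\cdots A_{i,j+2k-1}$. Lemma~\ref{lem:A}
telescopes over this product and gives
\begin{equation}\label{eq:PQ}
\epsilon(m,P/Q)=u_{i,j}(m)-u_{i,j+2k}(m)\qquad(m\in\mathcal M).
\end{equation}

\begin{proof}[Proof of Condition II]
Let $\Y_v$ be the highest monomial of the cluster variable at the vertex $v$. Fix
$w=(i,k)$ and take $l=(i+k)_2$. The variables at the neighbours of $w$ are
$T^{(i)}_{k\pm1,l}$ and $T^{(i\pm1)}_{k,l}$, so
$\prod_v\Y_v^{B_{v,w}}=(P/Q)^{(-1)^{l+1}}$. By \eqref{eq:PQ},
\[
(\Lambda B)_{v,w}
=2(-1)^{l+1}\bigl(u_{i,l-k-1}(\Y_v)-u_{i,l+k-1}(\Y_v)\bigr).
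\]
This vanishes unless $v=(i,k')$ for some $k'$. In that case $\Y_v$ is the product
of the $Y_{i,p-1}$ over all $p\equiv i\pmod2$ with $-k'<p\le k'$. Since
$l\pm k\equiv i\pmod 2$, the difference in brackets equals
\[
\ind{k-l<k'}-\ind{k+l\le k'}.
\]
This is $-\ind{k=k'}$ for $l=0$ and $\ind{k=k'}$ for $l=1$. Hence
$(\Lambda B)_{v,w}=2\ind{v=w}$.
\end{proof}

\begin{proof}[Proof of Condition III]
Let $m=\Y^{(i)}_{k,j}$ and $m'=\Y^{(i)}_{k,j+2}$ be the highest monomials of
$T^{(i)}_{k,l-1}$ and $T^{(i)}_{k,l+1}$, and put $\eta=\epsilon(m,m')$. From
$P=mm'$ and \eqref{eq:PQ} we get
\[
\epsilon(m,P)=\epsilon(P,m')=\eta,\qquad\epsilon(m,Q)=\epsilon(Q,m')=\eta-1.
\]
By Corollary~\ref{cor:I}, $T^{(i)}_{k-1,l}$ and $T^{(i)}_{k+1,l}$ $t$-commute, so
they commute for $*_\gamma$. Multiplying Theorem~\ref{thm:T} by $t^\eta$ therefore
gives
\begin{equation}\label{eq:exchange}
T^{(i)}_{k,l-1}*T^{(i)}_{k,l+1}
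=t^{\epsilon(m,P)}\,T^{(i)}_{k-1,l}*_\gamma T^{(i)}_{k+1,l}
+t^{\epsilon(m,Q)}\,T^{(i-1)}_{k,l}*_\gamma T^{(i+1)}_{k,l}.
\end{equation}
Expand $\epsilon(m,P)$ and $\epsilon(m,Q)$ by additivity, and insert the definition
of $*_\gamma$. The result is Condition III.
\end{proof}

\begin{remark}
We spell out the last sentence of Theorem~\ref{thm:main}. By
Corollary~\ref{cor:I}, each $\Lambda$ in Condition III is the actual commutation
exponent of the corresponding pair. So \eqref{eq:exchange} is the exchange relation
of \cite{BZ} for $T^{(i)}_{k,l-1}$. Its two exponents also equal $\epsilon(P,m')$
and $\epsilon(Q,m')$, so it is equally the exchange relation for
$T^{(i)}_{k,l+1}$. This covers the vertices of both parities.

Finally, the ordered monomials in $\mathcal C$ are linearly independent, because
their highest monomials $\prod_v\Y_v^{n_v}$ are distinct. Indeed, by Condition II,
pairing such a monomial with $\prod_v\Y_v^{B_{v,w}}$ returns $n_w$.
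\end{remark}

\section{Evolution in the $k$-direction}\label{sec:k}

It is also observed in \cite{Tur} that the deformed $T$-system is not a quantum
mutation in the $k$-direction. Such a mutation would place $\chi^{(1)}_{1,0}=F_0$
and $\chi^{(1)}_{1,2}=F_1$ in one cluster. Put $\eta=\epsilon(x_{1,0},x_{1,1})$,
$U=\sum_{a\le b}x_{a,0}x_{b,1}$ and $V=\sum_{a>b}x_{a,0}x_{b,1}$.
Lemma~\ref{lem:two} gives
\[
F_0*F_1=t^{\eta}(U+t^{-1}V),\qquad F_1*F_0=t^{-\eta}(U+tV).
\]
By Remark~\ref{rmk:exp}, $t$-commutation would force $V=0$, which is false for
every $r\ge1$.

\section{Discussion}\label{sec:end}

The proof enlarges the family of rectangles to the family of all Young diagrams,
where one can move by a single box. An exchange then involves only two entries, and
the terms that cannot be exchanged either have $H=0$ or make up the next tableaux
sum. The value of $\kappa$ and the solution of \eqref{eq:utilde} are never needed.

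Sections~\ref{sec:I} and~\ref{sec:k} rely on the tableaux of type $A$. For other
types the general methods cited in the introduction remain the available tools, and
we make no claim about them.

\end{document}
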